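\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\SUP}{\mathsf{SUP}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\NP}{$\mathsf{NP}$}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\E}{\mathbb{E}}

\title{Designing Menus of Contracts Exactly:\\ Optimal Payments and the Need for Randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We study \emph{menus of randomized contracts} in Bayesian principal-agent problems with hidden actions, $\ell$ types and $n$ actions. The principal's supremum utility need not be attained. Castiglioni, Marchesi, and Gatti showed that a menu within $\epsilon$ of the supremum can be found in polynomial time, with payments of order $1/\epsilon$, and Gan, Han, Wu, and Xu later obtained this guarantee from a compact convex program.

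We give a polynomial-time algorithm that decides whether an optimal menu exists and, if so, finds one. Otherwise, it computes an integer $d$ such that the payments needed to come within $\epsilon$ of the supremum are $\Theta(\epsilon^{-1/d})$. Every $d\ge1$ occurs. The algorithm uses at most $n$ contracts per lottery, and we prove that this threshold is sharp: with $n-1$ contracts per lottery the problem is \NP-hard, for every $n\ge 2$. With any constant number of contracts per lottery, it is \NP-hard to approximate within a factor $(n\ell)^{1-\delta}$ for every $\delta>0$, even with three outcomes, whereas one linear contract achieves a factor $n\ell$. For deterministic menus, this raises the known hardness from a constant factor to an essentially optimal one, and it settles the open case of three outcomes.

\section{Introduction}

In a \emph{hidden-action principal-agent problem}, an agent takes a costly action and the principal sees only a random outcome of it. The principal steers the agent with a \emph{contract}, which attaches a payment to each outcome. In \emph{Bayesian} problems, the costs and outcome distributions also depend on a private \emph{type}. A firm hiring a contractor, for example, knows neither how skilled the contractor is nor how hard they will work. It can respond by posting a \emph{menu} and letting the contractor choose.

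\citet{CMG} discovered that the complexity of this task changes when the entries of the menu are lotteries over contracts. Deterministic menus are hard to approximate, but a randomized menu within $\epsilon$ of the supremum can be computed in polynomial time. Some loss is unavoidable in general, since the principal may keep gaining by offering ever larger payments with ever smaller probability.

Their theorem raises three questions. Can the loss be removed in every instance that has an optimal menu? In the other instances, how large must the payments be? And how much randomization does tractability require?

\subsection{Original Contributions}

We answer all three questions. Our main result (Theorem~\ref{thm:main}) is a polynomial-time algorithm that computes a parameter $d\in\{1,2,\dots\}\cup\{\infty\}$ of the instance, called its \emph{depth}. An optimal menu exists if and only if $d=\infty$, and in that case the algorithm returns one. If $d$ is finite, the best menu with payments at most $B$ misses the supremum by $\Theta(B^{-d})$. Thus, the known payment bound of order $1/\epsilon$ has the right order only at depth one. The algorithm also minimizes the largest payment to any desired precision, and its lotteries contain at most $\min\{n,\ell+1\}$ contracts.

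After the definitions in Section~\ref{sec:prelim}, we begin by showing that this much randomization is needed. In Section~\ref{sec:hard}, we prove that menus with lotteries of any constant size are \NP-hard to approximate within $(n\ell)^{1-\delta}$, even with three outcomes. As a function of $n\ell$, the exponent is optimal. \citet{CMG} proved constant-factor hardness for deterministic menus with four outcomes, gave a polynomial-time algorithm for two outcomes, and left three outcomes open. We obtain both parts of their hardness theorem with three outcomes.

Next, in Section~\ref{sec:threshold}, we locate the exact threshold. For every $n\ge2$, allowing $n-1$ contracts per lottery instead of $n$ makes the problem \NP-hard.

Finally, Section~\ref{sec:exact} proves the main result and shows that every depth occurs.

Two finer questions remain open. We do not prove that the term $\ell+1$ in the support bound is tight. Moreover, the instances of Section~\ref{sec:hard} have far fewer actions than types, so they do not determine the approximability when $n\gg\ell$. Proofs missing from the main text are in the Appendix.

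\subsection{Related Works}

\paragraph{Works on Randomized Menus.}
Besides \citet{CMG}, the closest work is that of \citet{GHWX}. They give a compact convex program whose value is the supremum. They treat bounded payments, and instances in which the supremum is attained, through the closure of this program, and they mix solutions to get $\epsilon$-optimal mechanisms in general. Our linear program and the idea of mixing are theirs. However, an optimal solution of the closed program may fail to be a menu even if another optimal solution is one. To our knowledge, the procedure that resolves this and the exponent that it yields are new. They are analogous to facial reduction \citep{BW} and to the singularity degree in conic error bounds \citep{Sturm}. The multi-agent extensions of \citet{CBCG} and \citet{BCM} also give $\epsilon$-optimal guarantees. \citet{CCLXZ} show that the supremum is attained when types only scale the costs. \citet{GSWZ} exhibit an $\Omega(\ell)$ gap between randomized and deterministic menus with $O(\ell)$ actions. Theorem~\ref{thm:gap} gets a nearly linear gap with $O(\log\ell)$ actions, even against lotteries of constant size.

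\paragraph{Works on Hardness.}
\citet{GSW} show that deterministic menus are $\mathsf{APX}$-hard. The constant-factor hardness of \citet{CMG} is the strongest that we know for menus, and \citet{CCLXZ} transfer it to single-parameter types. For a \emph{single} contract, $\ell^{1-\delta}$ hardness is known, but the problem is polynomial with a constant number of outcomes \citep{CMG21}. Our reductions borrow several ideas. Encoding vertices as directions in a plane comes from \citet{CMG}. Separating types by exponential scales appears in \citet{CCLXZ}, and a heavy type that deters unwanted payments appears in \citet{GSWZ}. Graph products were applied to pricing by \citet{CLN}, and vertex and edge customers by \citet{GHKKKM}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Bayesian Principal-Agent Problem}

An instance has a set $\Theta$ of $\ell$ types, a set $A$ of $n$ actions, and a set $\Omega$ of $m$ outcomes. Type $\theta$ has probability $\mu_\theta>0$. When it plays action $a$, it bears a cost $c_{\theta,a}\in[0,1]$ and induces a distribution $F_{\theta,a}$ over $\Omega$. Outcome $\omega$ gives the principal a reward $r_\omega\in[0,1]$. As usual, some action costs zero for all types. All data are rational, and $I$ denotes the size of the instance. In our constructions, we list the actions of each type separately and pad shorter lists with duplicates. A \emph{null action} costs zero and surely produces an outcome $\omega_0$ of reward zero.

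A \emph{contract} is a vector $p\in\mathbb{R}^m_+$. Under $p$, type $\theta$ obtains
\[
U^\theta(p)=\max_{a\in A}\{F_{\theta,a}\cdot p-c_{\theta,a}\}\ge0 .
\]
It plays a maximizer $b^\theta(p)$, with ties resolved in the principal's favor. We call $F_{\theta,a}\cdot r-c_{\theta,a}$ the \emph{welfare} of action $a$, and $F_{\theta,a}\cdot(r-p)$ its \emph{price} under $p$. The principal earns the price of the action played, and the agent earns its welfare minus its price. In particular, the price of a best response never exceeds its welfare.

\subsection{Menus of Randomized Contracts}

A \emph{menu} $(\gamma^\theta)_{\theta\in\Theta}$ assigns to each type a lottery over contracts, with finite mean. The agent reports a type, sees a contract drawn from the corresponding lottery, and then acts. Let $u_\theta=\E_{p\sim\gamma^\theta}[U^\theta(p)]$. We only consider \emph{incentive compatible} (DSIC) menus, which satisfy
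\[
u_\theta\ge\E_{p\sim\gamma^{\theta'}}[U^\theta(p)]\qquad\forall\theta,\theta'\in\Theta .
\]
The \emph{value} of a menu is the principal's expected utility, namely
\begin{equation}\label{eq:value}
\sum_{\theta\in\Theta}\mu_\theta\big(\text{expected welfare of the action played by }\theta-u_\theta\big).
\end{equation}
We write $\SUP$ for the supremum of the values of all menus, and $\OPT(B)$ for the supremum over menus with all payments at most $B$. A \emph{$k$-menu} has at most $k$ contracts in each lottery, and $\SUP_k$ is the supremum over $k$-menus. Deterministic menus are $1$-menus.

For a graph $G=(V,E)$, we take $V=[M]=\{1,\dots,M\}$ and let $\alpha$ be the maximum size of an independent set.

\section{A Tight Negative Result for Menus of Small Lotteries}\label{sec:hard}

It is known that the best linear contract $p=\beta r$ has value at least $\SUP/(n\ell)$ \citep{DRT,GSWZ}.\footnote{Fix a type. As $\beta$ grows from $0$ to $1$, it passes through at most $n$ actions, with rewards $R_1<R_2<\cdots$ and breakpoints $0=\beta_1\le\beta_2\le\cdots$. The welfare starts at $R_1$, ends at its maximum, and rises at $\beta_i$ by $(1-\beta_i)(R_i-R_{i-1})\le(1-\beta_i)R_i$. So some $\beta_i$ extracts a $1/n$ fraction of the maximum welfare of this type, while no type causes a loss. Choose the type with the largest weighted welfare.} We show that small lotteries cannot improve on this exponent in polynomial time. The reduction is contained in the following lemma.

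\begin{lemma}\label{lem:product}
Let $D\ge k\ge1$, and let $G$ be a graph with maximum degree $\Delta\ge1$. There are an instance with three outcomes, $M^D+1$ types and $D\Delta+2$ actions, and a number $\nu>0$, such that
\[
\alpha^D\nu\;\le\;\SUP_1\;\le\;\SUP_k\;\le\;\Big(\tbinom Dk M^k\alpha^{D-k}+1\Big)\nu .
\]
For fixed $D$, both can be computed in polynomial time.
\end{lemma}

\begin{proof}
\textbf{Construction.}
Let $N=M^D$, $K=2N$, and $L_i=(16N)^{D+1-i}$ for $i=0,\dots,D+1$. Let $W=K^{-2L_0}$ and $\nu=W/(2N)$. For a string $w$ of at most $D$ vertices, define $\xi(w)=\sum_j w_jL_j$. Since $M\sum_{h>j}L_h\le L_j/8$, we have $0\le\xi(w)\le L_0/8$, and:
\begin{itemize}
\item[(P1)] if $w$ and $w'$ first differ at position $j$, then $|\xi(w)-\xi(w')|\ge 7L_j/8$;
\item[(P2)] if $w'$ is the prefix of $w$ of length $j$, then $|\xi(w)-\xi(w')|\le L_j/8$.
\end{itemize}
The outcomes are $\omega_0,\omega_1,\omega_2$, with rewards $0,1,1$. For an integer $0\le\lambda\le L_0/8$, action $a(w,\lambda)$ produces $\omega_1$ and $\omega_2$ with probabilities
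\[
f=(f_1,f_2)=\tfrac12K^{-L_0-\lambda}\big(K^{\xi(w)},K^{-\xi(w)}\big),
\]
and $\omega_0$ otherwise. Its cost is $f_1+f_2-W$. Since $W\le f_1+f_2\le1$, this is a valid action, and its welfare is $W$.

Each string $\theta\in V^D$ is a \emph{regular} type, with probability $1/(2N)$. Fix a bijection $\iota:V^D\to[N]$, and let $\lambda_i(\theta)=L_i/2+\iota(\theta)\in[L_i/2,5L_i/8]$. Type $\theta$ has:
\begin{itemize}
\item a null action, and a \emph{home} action $a(\theta,0)$;
\item for every $i\in[D]$ and every neighbor $u$ of $\theta_i$, the \emph{level-$i$} action $a(\theta_1\cdots\theta_{i-1}u,\lambda_i(\theta))$.
\end{itemize}
The remaining type $g$, the \emph{guard}, has probability $1/2$. For each outcome $\omega$, it has an action that surely produces $\omega$ at cost $r_\omega$. All its actions have welfare zero. For fixed $D$, the exponent $L_0$ is polynomial in $M$, so the instance has polynomial size.

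\medskip\noindent\textbf{Completeness.}
Let $p(w,\lambda)$ be the contract that pays nothing on $\omega_0$ and for which $r-p$ equals $K^{-L_0+\lambda}(K^{-\xi(w)},K^{\xi(w)})$ on $(\omega_1,\omega_2)$. It satisfies $0\le p\le r$. Under it, the price of $a(w',\lambda')$ is
\begin{equation}\label{eq:price}
\tfrac W2K^{\lambda-\lambda'}\big(K^{\xi(w)-\xi(w')}+K^{\xi(w')-\xi(w)}\big).
\end{equation}
Let $S$ be a maximum independent set, and offer the contracts $p(\theta',0)$ for $\theta'\in S^D$. Consider $\theta\in S^D$. Its home action has price at least $W$ under each of them, with equality under $p(\theta,0)$. The string of one of its level-$i$ actions ends in a vertex outside $S$, so it first differs from $\theta'$ at some position $j\le i$. By (P1), the price of this action is at least $\frac W2K^{7L_j/8-5L_i/8}\ge W$.

Thus we can assign $p(\theta,0)$ to $\theta$, which then pays $W$. Assign to every other type its favorite offered contract. This menu is DSIC and all prices are non-negative, so its value is at least $\alpha^D\nu$.

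\medskip\noindent\textbf{Soundness.}
Fix a $k$-menu, and let $s_\theta$ be the probability that a regular type $\theta$ plays a non-null action. By \eqref{eq:value}, the value of the menu is
\[
\frac1{2N}\sum_{\theta\in V^D}(Ws_\theta-u_\theta)-\frac{u_g}2 .
\]
This is negative if $u_g>W$, so assume $u_g\le W$.

Say that $\theta'$ \emph{beats} $\theta$ if, for every non-null action $f$ that $\theta$ plays with positive probability, $\theta'$ has a non-null action $f'$ with $f'\le f/K$ in both coordinates. We first show that
\begin{equation}\label{eq:beat}
\theta'\text{ beats }\theta\quad\Longrightarrow\quad u_{\theta'}\ge Ws_\theta-W/N .
\end{equation}
For a contract $p$, let $\sigma(p)=U^g(p)=\max_\omega(p_\omega-r_\omega)$ and $q=((1-p_{\omega_1})^+,(1-p_{\omega_2})^+)$. The price of any action $f$ lies between $q\cdot f-\sigma(p)$ and $q\cdot f$. If $\theta$ plays a non-null action $f$ under $p$, its price is at most $W$, so $q\cdot f\le W+\sigma(p)$. The corresponding action $f'$ then gives $U^{\theta'}(p)\ge W-(W+\sigma(p))/K$. Under the other contracts in $\gamma^\theta$ we have $U^{\theta'}(p)\ge0$. DSIC for the guard gives $\E_{p\sim\gamma^\theta}[\sigma(p)]\le W$. Hence, by reporting $\theta$, type $\theta'$ gets at least $Ws_\theta-2W/K$, which proves \eqref{eq:beat}.

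Next, we use the size of the lotteries. Each $\theta$ plays at most $k$ actions, so we can choose $\Lambda(\theta)\subseteq[D]$ of size $k$ containing the levels of all the level actions that it plays. Suppose that $\theta$ and $\theta'$ first differ at a position $j\notin\Lambda(\theta)$, that $\theta_j$ and $\theta'_j$ are adjacent, and that $\iota(\theta')>\iota(\theta)$. We claim that $\theta'$ beats $\theta$. By the construction, $a(w',\lambda')$ has $f'\le f/K$ relative to $a(w,\lambda)$ whenever $\lambda'-\lambda\ge|\xi(w)-\xi(w')|+1$. There are two cases for an action $a(w,\lambda)$ played by $\theta$.
\begin{itemize}
\item It has level $i<j$. Then $\theta'$ has the action $a(w,\lambda_i(\theta'))$, and $\lambda_i(\theta')\ge\lambda+1$.
\item It has level $i>j$, or it is the home action. Then $w'=\theta_1\cdots\theta_j$ is a prefix of $w$, and $\lambda\le5L_{j+1}/8$. Type $\theta'$ has the action $a(w',\lambda_j(\theta'))$. By (P2), it suffices to check that $L_j/2-5L_{j+1}/8\ge L_j/8+1$, which holds since $L_j\ge16L_{j+1}\ge16$.
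\end{itemize}

Now let $T\subseteq V^D$ be a set in which no type beats another. Split $T$ into at most $\binom Dk$ classes according to $\Lambda(\theta)$. Within the class of $\Lambda$, fix a prefix of length $j-1$ with $j\notin\Lambda$. By the claim, the vertices that follow this prefix form an independent set. Thus each class has at most $M^k\alpha^{D-k}$ members, and $|T|\le\binom DkM^k\alpha^{D-k}$.

Finally, consider the possibly empty intervals $J_\theta=[u_\theta,Ws_\theta-W/N)\subseteq[0,W)$. By \eqref{eq:beat}, $J_\theta$ and $J_{\theta'}$ are disjoint if $\theta'$ beats $\theta$. So every point lies in at most $\binom DkM^k\alpha^{D-k}$ intervals, and
\[
\sum_{\theta\in V^D}(Ws_\theta-u_\theta)\le\sum_{\theta\in V^D}|J_\theta|+W\le W\Big(\tbinom DkM^k\alpha^{D-k}+1\Big).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:hard}
For every constant $k\ge1$, the following hold in instances with three outcomes.
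\begin{itemize}
\item For every $\delta\in(0,1)$, it is \NP-hard to approximate $\SUP_k$ within a factor $(n\ell)^{1-\delta}$.
\item For every constant $\rho$, it is \NP-hard to approximate $\SUP_k$ within a factor $\rho$, even with a constant number of actions.
\end{itemize}
\end{theorem}

\begin{proof}
The upper bound in Lemma~\ref{lem:product} is at most $2D^kM^k\alpha^{D-k}\nu$.

It is \NP-hard to distinguish $\alpha\ge M^{1-\delta/4}$ from $\alpha\le M^{\delta/4}$ \citep{Zuck}. The values of $\SUP_k$ in the two cases differ by a factor of at least $M^{D(1-\delta/2)-k}/(2D^k)$. Fix $D>2(k+2)/\delta$. For large $M$, we have $n\ell\le M^{D+2}$, and the factor exceeds $(n\ell)^{1-\delta}$.

For the second part, there are constants $\Delta$ and $0<\beta<\beta'$ for which it is \NP-hard to distinguish $\alpha\ge\beta'M$ from $\alpha\le\beta M$ in graphs of degree at most $\Delta$ \citep{PY,ALMSS}. The factor is now at least $\beta^k(\beta'/\beta)^D/(2D^k)$. This exceeds $\rho$ for a large constant $D$, and $n\le D\Delta+2$.
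\end{proof}

The same instances show, with no complexity assumption, that small lotteries can lose almost the whole factor $n\ell$.

\begin{theorem}\label{thm:gap}
For all $D\ge k\ge1$, there is an instance with three outcomes, $\ell=2^D+1$ types and $n=D+2$ actions in which
\[
\frac{\SUP}{\SUP_k}\ge\frac{2^D}{D\big(\binom Dk2^k+1\big)} .
\]
For constant $k$, this is $\Omega(\ell/\log^{k+1}\ell)$.
\end{theorem}

The values in Lemma~\ref{lem:product} are exponentially small, so the lemma says nothing about additive approximation. A separate reduction shows that the additive PTAS of \citet{CMG} is already best possible with three outcomes.

\begin{theorem}\label{thm:additive}
With three outcomes and three actions, $\SUP_1$ has no additive FPTAS unless $\mathsf P=\mathsf{NP}$.
\end{theorem}

\section{Menus of Large Lotteries: A Sharp Threshold}\label{sec:threshold}

Lotteries with $n$ contracts suffice to approach $\SUP$ \citep{CMG}. We now show that removing a single contract destroys tractability. Here the number of outcomes is unrestricted.

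\begin{theorem}\label{thm:threshold}
For every fixed $n\ge2$, computing $\SUP_{n-1}$ in instances with $n$ actions is \NP-hard. Moreover, there is no additive FPTAS unless $\mathsf P=\mathsf{NP}$.
\end{theorem}

\begin{proof}
We treat $n\ge3$ here and $n=2$ in Appendix~\ref{app:two}. Let $G$ be a graph with at least one edge, and let $\kappa=M-\alpha$ be the minimum size of a vertex cover.

\medskip\noindent\textbf{Construction.}
Let $\tau=1/n$ and $H=n^2|E|$. Let $O$ consist of $V$ and $n-3$ \emph{extra} elements. The outcomes are $\omega_0$, a special outcome $\omega_*$, and the elements of $O$. All of them except $\omega_0$ have reward $1$. Every action produces a fixed outcome. We give the types weights, to be normalized at the end.
\begin{itemize}
\item Each \emph{edge} $e$ has weight $1$. It has a null action, and it can produce either endpoint or any extra element at cost $1/2$. These are $n$ actions.
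\item Each vertex $v$ has an \emph{observer} of weight $1$, which can only produce $v$, at no cost.
\item Each $o\in O$ has a \emph{guard} of weight $H$, which can produce $o$ or $\omega_*$ at no cost.
\item One \emph{anchor} of weight $H|O|$ has a null action, and it can produce $\omega_*$ at cost $\tau/2$.
\end{itemize}
Let $C_0=M+H|O|(2-\tau)+|E|(n-3)\tau/2$. We prove that the best weighted value of an $(n-1)$-menu is $C_0+(|E|-\kappa)\tau/2$. The total weight is polynomial, so both claims follow.

\medskip\noindent\textbf{Completeness.}
Take a minimum vertex cover $C$. For each edge, select one endpoint in $C$ and all the extra elements. For each selected $o$, the lottery of the edge contains with probability $\tau$ the contract that pays $1/2$ on $o$ only. With the remaining probability, it is the zero contract. This lottery has $n-1$ contracts.

The guards and the anchor get the contract that pays $\tau/2$ on $\omega_*$. The observer of $v$ gets the contract that pays $\tau/2$ on $v$ if $v\in C$, and the zero contract otherwise. The guards and the observers in $C$ obtain $\tau/2$ from their own lottery and no more from any other. All other types obtain zero from every lottery. So the menu is DSIC, and by \eqref{eq:value} its weighted value is $C_0+(|E|-\kappa)\tau/2$.

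\medskip\noindent\textbf{Soundness.}
Fix an $(n-1)$-menu. Let $x_{e,o}$ be the probability that edge $e$ produces $o$, and let $y$ be the probability that the anchor produces $\omega_*$. Define
\[
x_o=\max_ex_{e,o},\qquad t_o=\min\{x_o,\tau\},\qquad \zeta=\max_o(x_o-\tau)^+ .
\]
An edge produces $o$ only if $p_o\ge1/2$, and the anchor produces $\omega_*$ only if $p_{\omega_*}\ge\tau/2$. By DSIC, the observer of $v$ obtains at least $t_v/2$, and the guard of $o$ obtains at least $\max\{x_o,y\tau\}/2$. The guards and the anchor therefore contribute at most
\[
H|O|\big(1+y(1-\tau/2)\big)-\tfrac H2\big(|O|y\tau+\zeta\big)\le H|O|(2-\tau)-H\zeta/2 .
\]
An edge $e=\{u,v\}$ contributes at most $\frac12\sum_ox_{e,o}$. We claim that
\[
\sum_ox_{e,o}\le(n-3)\tau+\max\{t_u,t_v\}+n^2\zeta .
\]
If $e$ plays the null action with positive probability, it plays at most $n-2$ other actions, and the claim follows from $x_{e,o}\le t_o+\zeta$. Otherwise, some $x_{e,o}$ is at least $1/(n-1)$, so $n^2\zeta\ge1$ and the claim is trivial.

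When we add the contributions, the terms in $\zeta$ cancel. The weighted value is thus at most
\[
C_0+\frac12\Big(\sum_{\{u,v\}\in E}\max\{t_u,t_v\}-\sum_{v\in V}t_v\Big)
=C_0+\frac12\int_0^\tau\big(\mathrm{cov}(C_z)-|C_z|\big)\,dz ,
\]
where $C_z=\{v:t_v>z\}$ and $\mathrm{cov}$ counts the covered edges. Adding one vertex per uncovered edge turns $C_z$ into a cover. Hence the integrand is at most $|E|-\kappa$.
\end{proof}

\section{How to Find an Exactly Optimal Menu Whenever One Exists}\label{sec:exact}

We start from the program of \citet{GHWX}. Let $J$ be the set of pairs $(\theta,a)$ such that $a$ maximizes the utility of $\theta$ under some contract. This set can be computed by linear programming. For $(\theta,a)\in J$, the variable $x_{\theta,a}\ge0$ is the probability that $\theta$ plays $a$, and $z_{\theta,a}\in\mathbb R^m_+$ is the corresponding contract multiplied by this probability. Let $Q$ be the polyhedron of points $y=(x,z,v)$ such that
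\begin{subequations}\label{eq:lp}
\begin{align}
&\textstyle\sum_ax_{\theta,a}=1&&\forall\theta\in\Theta,\\
&v_{\theta,\theta',a}\ge F_{\theta,a'}\cdot z_{\theta',a}-c_{\theta,a'}x_{\theta',a}&&\forall\theta\in\Theta,\ (\theta',a)\in J,\ a'\in A,\label{eq:lpv}\\
&\textstyle\sum_a\big(F_{\theta,a}\cdot z_{\theta,a}-c_{\theta,a}x_{\theta,a}\big)\ge\sum_av_{\theta,\theta',a}&&\forall\theta,\theta'\in\Theta.\label{eq:lpic}
\end{align}
\end{subequations}
The sums range over the pairs in $J$, and \eqref{eq:lpic} includes the case $\theta=\theta'$. The objective is
\[
\Val(y)=\sum_{(\theta,a)\in J}\mu_\theta F_{\theta,a}\cdot(x_{\theta,a}r-z_{\theta,a}).
\]
We use a single index $i$ for the pairs in $J$. A point of $Q$ is \emph{proper} if $x_i=0$ implies $z_i=0$. It is \emph{$B$-capped} if $z_{i,\omega}\le Bx_i$ for all $i$ and $\omega$. A point is proper exactly when it is $B$-capped for some $B$. The next lemma is essentially due to \citet{GHWX}, and we prove it for completeness.

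\begin{lemma}\label{lem:lp}
\emph{(a)} Every menu yields a proper point whose objective equals the value of the menu. The point is $B$-capped if the payments are at most $B$.

\emph{(b)} A $B$-capped point $y$ yields in polynomial time an $n$-menu with payments at most $B$ and value at least $\Val(y)$.

\emph{(c)} Every $x_i$ is positive at some point of $Q$, and $\max_{y\in Q}\Val(y)=\SUP$.
\end{lemma}

So $\SUP$ and $\OPT(B)$ are values of linear programs, and an optimal menu exists if and only if the optimal face of $Q$ contains a proper point.

If $x_i$ vanishes on the whole optimal face, then a proper optimal point must have $z_i=0$. Imposing this shrinks the face, which can force other probabilities to vanish. We therefore repeat the step and count the rounds.

\begin{definition}[Depth]\label{def:depth}
Let $Q_0=Q$ and $S_0=\varnothing$. For $t=1,2,\dots$, define
\[
\psi_t(y)=\SUP-\Val(y)+\sum_{i\in S_{t-1}}\|z_i\|_1,\qquad Q_t=\{y\in Q:\psi_t(y)=0\}.
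\]
If $Q_t=\varnothing$, stop with depth $d=t-1$. Otherwise, let $S_t=\{i\in J:x_i=0\text{ on all of }Q_t\}$. If $S_t=S_{t-1}$, stop with depth $d=\infty$.
\end{definition}

Each $\psi_t$ is non-negative on $Q$, and $Q_1\ne\varnothing$. By induction, the sets $Q_t$ decrease and the sets $S_t$ increase. Thus a finite depth satisfies $1\le d\le n\ell$.

Each round amounts to maximizing every $x_i$ over $Q_t$, so the whole procedure takes polynomial time. Averaging the maximizers gives, for each non-empty $Q_t$ (including $Q_0$), a point $y^t\in Q_t$ of polynomial size such that
\begin{equation}\label{eq:yt}
x_i(y^t)>0\qquad\forall i\notin S_t .
\end{equation}

The following two lemmas show that the number of rounds is the exponent of convergence.

\begin{lemma}\label{lem:lower}
If $d<\infty$, there is $c>0$ such that $\SUP-\OPT(B)\ge cB^{-d}$ for all $B\ge1$.
\end{lemma}

\begin{proof}
For $1\le t\le d$, the maximum of $\sum_{i\in S_t}x_i$ over $\{y\in Q:\psi_t(y)\le0\}$ is zero. By linear programming duality, there is a multiplier $C_t\ge0$ such that $\sum_{i\in S_t}x_i\le C_t\psi_t(y)$ for all $y\in Q$. If $y$ is $B$-capped, it follows that
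\[
\psi_{t+1}(y)\le\psi_t(y)+mB\sum_{i\in S_t}x_i\le B(1+mC_t)\,\psi_t(y).
\]
The affine function $\psi_{d+1}$ is non-negative on the polyhedron $Q$, so it attains its minimum $c_0$ there. Since $Q_{d+1}=\varnothing$, we have $c_0>0$. Hence
\[
c_0\le B^d\prod_{t=1}^d(1+mC_t)\cdot\big(\SUP-\Val(y)\big),
\]
and Lemma~\ref{lem:lp}(a) gives the result.
\end{proof}

\begin{lemma}\label{lem:upper}
If $d<\infty$, one can compute in polynomial time numbers $H,B_0\ge1$ such that $\SUP-\OPT(B)\le H(B_0/B)^d$ for all $B\ge B_0$.
\end{lemma}

\begin{proof}
Choose $H\ge\max\{1,\psi_1(y^0)\}$ so that, in each of $y^0,\dots,y^d$, all positive $x$-coordinates are at least $1/H$ and all $z$-coordinates are at most $H$. Let $B_0=(d+1)H^2$ and $\tau=B_0/B\le1$. We mix the points with geometric weights:
\[
y=\frac1Z\sum_{t=0}^d\tau^{d-t}y^t,\qquad Z=\sum_{t=0}^d\tau^{d-t}\ge1 .
\]
The points $y^1,\dots,y^d$ are optimal, so $\SUP-\Val(y)\le H\tau^d$.

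It remains to show that $y$ is $B$-capped. Fix $i\in J$, and let $t\le d$ be the largest index with $i\notin S_t$. By \eqref{eq:yt}, $x_i(y)\ge\tau^{d-t}/(HZ)$. For $t+2\le s\le d$, we have $i\in S_{s-1}$, and so $z_i(y^s)=0$. Only the points $y^s$ with $s\le t+1$ contribute to $z_i(y)$. Therefore
\[
z_{i,\omega}(y)\le\frac{(d+1)H\tau^{d-t-1}}Z\le\frac{(d+1)H^2}{\tau}\,x_i(y)=Bx_i(y).
\]
Lemma~\ref{lem:lp}(b) completes the proof.
\end{proof}

Every exponent really occurs, so the repetition in Definition~\ref{def:depth} cannot be replaced by a fixed number of rounds.

\begin{theorem}\label{thm:depth}
For every $d\ge1$, there is an instance with three actions and $d+2$ types in which $\SUP-\OPT(B)=\Theta(B^{-d})$.
\end{theorem}

Our last ingredient reduces the size of the lotteries when there are few types.

\begin{lemma}\label{lem:support}
An $n$-menu can be turned in polynomial time into a $\min\{n,\ell+1\}$-menu that uses no new contracts and has at least the same value.
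\end{lemma}

We can now state the main result. Let $B^*(\epsilon)$ be the infimum of the largest payment over all menus of value at least $\SUP-\epsilon$.

\begin{theorem}\label{thm:main}
There is an algorithm that, for every Bayesian principal-agent instance, computes $\SUP$ and the depth $d$ in time $\mathrm{poly}(I)$, with the following guarantees.
\begin{itemize}
\item[(i)] An optimal menu exists if and only if $d=\infty$. In that case, the algorithm returns one in time $\mathrm{poly}(I)$.
\item[(ii)] If $d<\infty$, then $\SUP-\OPT(B)=\Theta(B^{-d})$ as $B\to\infty$, and $B^*(\epsilon)=\Theta(\epsilon^{-1/d})$ as $\epsilon\to0$. The hidden constants depend on the instance.
\item[(iii)] Given rationals $\eta>0$ and $\epsilon\ge0$, with $\epsilon>0$ if $d<\infty$, the algorithm returns a menu of value at least $\SUP-\epsilon$ whose payments are at most $B^*(\epsilon)+\eta$. The running time is polynomial in $I$ and in the bit lengths of $\epsilon$ and $\eta$.
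\end{itemize}
Every returned menu has at most $\min\{n,\ell+1\}$ contracts per lottery.
\end{theorem}

\begin{proof}
Suppose that the procedure stops at round $t$ with $S_t=S_{t-1}$. If $x_i(y^t)=0$, then $i\in S_t=S_{t-1}$ by \eqref{eq:yt}, and so $z_i(y^t)=0$. Thus $y^t$ is proper and optimal, and Lemma~\ref{lem:lp}(b) turns it into an optimal menu. Conversely, by Lemma~\ref{lem:lp}, an optimal menu implies $\OPT(B)=\SUP$ for some $B\ge1$. Lemma~\ref{lem:lower} excludes this when $d<\infty$. This proves (i).

Lemmas~\ref{lem:lower} and~\ref{lem:upper} give (ii).

For (iii), we know a bound $\bar B$ of polynomial size with $\OPT(\bar B)\ge\SUP-\epsilon$. If $d=\infty$, it is the largest payment in the menu from (i). Otherwise, it is $B_0\max\{1,H/\epsilon\}$. The function $\OPT(B)$ is non-decreasing, and one linear program gives its value and a menu attaining it. Binary search on $[0,\bar B]$, to precision $\eta$, finds the required menu.

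Finally, we apply Lemma~\ref{lem:support} to the output.
\end{proof}

\appendix

\section{Proofs Omitted From Section~\ref{sec:hard}}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Apply Lemma~\ref{lem:product} to a single edge, so that $M=2$ and $\alpha=1$. It suffices to exhibit a menu of value $W/(2D)=2^D\nu/D$.

A regular type $\theta$ has exactly one action $a(w,\lambda)$ at each level $i$. Define the contract $p^{\theta,i}$ by $r-p^{\theta,i}=(r-p(w,\lambda))/D$. Its prices are those in \eqref{eq:price} divided by $D$, so this action has price $W/D$. Since $K\ge2D$, an action $a(w',\lambda')$ has price at least $W$ whenever
\[
\lambda-\lambda'+|\xi(w)-\xi(w')|\ge1 .
\]
This inequality holds in the following two cases.
\begin{itemize}
\item \emph{Any other non-null action of $\theta$.} Its string first differs from $w$ at a position $h\le i$ for which $\lambda'\le5L_h/8$, so (P1) applies.
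\item \emph{Any non-null action of a type $\theta'$ that first differs from $\theta$ at position $i$.} Here $w$ is a prefix of $\theta'$. If the action has level $h\le i$, its string first differs from $w$ at position $h$, and (P1) applies. Otherwise, $\lambda-\lambda'\ge L_i/2-5L_{i+1}/8\ge1$.
\end{itemize}

Give $\theta$ the uniform lottery over $p^{\theta,1},\dots,p^{\theta,D}$, and give the guard the zero contract. Type $\theta$ always pays $W/D$ and obtains $W(1-1/D)$. Any other regular type obtains zero from one contract of this lottery and at most $W$ from each of the others, for a total of at most $W(1-1/D)$. The guard obtains zero from every lottery, and all types obtain zero from the zero contract. So the menu is DSIC, and its value is $W/(2D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Let $W=\delta=1/(2M^2)$, and let $\omega_0,\omega_1,\omega_2$ have rewards $0,1,1$. For $v\in[M]$, define
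\[
f^v=\frac{(v,1/v)}{2M},\qquad q^v=\frac{(1/v,v)}{2M}.
\]
Then $q^v\cdot f^v=W$. For $u\neq v$, we have $q^v\cdot f^u=\frac W2(\frac uv+\frac vu)\ge(1+\delta)W$.

There is one type for each vertex and one for each edge, all equally likely, and each has a null action. Vertex $v$ has an action that produces $(\omega_1,\omega_2)$ with probabilities $f^v$ and has welfare $(1+\delta)W$. Edge $\{u,v\}$ has two actions, with probabilities $f^u$ and $f^v$, each of welfare $W$. The costs are determined by these welfares and lie in $[0,1]$. We show that
\[
(M+|E|)\,\SUP_1=W(M+|E|+\delta\alpha).
\]
The theorem follows, since $W\delta/(M+|E|)$ is inverse polynomial.

\emph{Completeness.} Let $S$ be a maximum independent set. For each $v$, offer the contract that pays nothing on $\omega_0$ and for which $r-p$ equals $(1+\delta)q^v$ on $(\omega_1,\omega_2)$ if $v\in S$, and $q^v$ otherwise. The lowest price of $f^v$ is $(1+\delta)W$ if $v\in S$, and $W$ otherwise. Assign to each type a contract under which it faces its lowest price. Each vertex pays this price, and each edge pays $W$.

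\emph{Soundness.} Given a deterministic menu, let $h(v)$ be the lowest price of $f^v$ in it, and let $S=\{v:h(v)>W\}$. Null actions earn the principal at most zero. By DSIC, a vertex that plays its non-null action pays $h(v)$. So the vertices in $S$ yield at most $(1+\delta)W$ each, and all other types yield at most $W$. The $e(S)$ edges inside $S$ must play the null action. The total is at most $W(M+|E|+\delta|S|-e(S))$. Deleting one endpoint per edge shows that $|S|-e(S)\le\alpha$, which gives the bound.
\end{proof}

\section{Proofs Omitted From Section~\ref{sec:threshold}}\label{app:two}

\begin{proof}[Proof of Theorem~\ref{thm:threshold} for $n=2$]
The outcomes are $\omega_0$ and the vertices, and each vertex has reward $1$. Every type has a null action and one working action. For each vertex $v$, two types produce $v$ surely. One has welfare $1/4$ and weight $1/2$, and the other has welfare $1/2$ and weight $1$. For each edge, a type of weight $1$ produces a uniformly random endpoint, with welfare $3/8$. We show that the best weighted value of a deterministic menu is $\frac38(M+|E|)+\frac\alpha8$. Call $1-p_v$ the price of $v$.

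\emph{Completeness.} Let $S$ be a maximum independent set. The types of $v$ get the contract that prices $v$ at $1/2$ if $v\in S$, and at $1/4$ otherwise. An edge gets a contract that prices an endpoint outside $S$ at $1/4$ and its other endpoint at $1/2$. All other payments are zero. No contract prices a vertex below its own contract. An edge faces the price $3/8$ under its own contract, and at least $5/8$ under any other. So the menu is DSIC. Each vertex in $S$ yields $1/2$, and every other vertex and every edge yields $3/8$.

\emph{Soundness.} Let $h(v)$ be the lowest price of $v$ in the menu, and let $S=\{v:h(v)>3/8\}$. Together, the two types of $v$ yield at most $3/8$ if $v\notin S$, and at most $1/2$ if $v\in S$. An edge yields at most $3/8$, and at most zero if it lies inside $S$. The total is at most $\frac38(M+|E|)+\frac18|S|-\frac38e(S)$, and $|S|-e(S)\le\alpha$.
\end{proof}

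\section{Proofs Omitted From Section~\ref{sec:exact}}

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
(a) Let $\chi_{\theta,a}$ be the indicator of the event $b^\theta(p)=a$. Set
\[
x_{\theta,a}=\E_{\gamma^\theta}[\chi_{\theta,a}],\qquad
z_{\theta,a}=\E_{\gamma^\theta}[\chi_{\theta,a}\,p],\qquad
v_{\theta,\theta',a}=\E_{\gamma^{\theta'}}[\chi_{\theta',a}\,U^\theta(p)].
\]
Constraint \eqref{eq:lpv} follows from the definition of $U^\theta$, and \eqref{eq:lpic} is DSIC. The other claims are immediate.

(b) Whenever $x_{\theta,a}>0$, let $\gamma^\theta$ draw $p^{\theta,a}=z_{\theta,a}/x_{\theta,a}$ with probability $x_{\theta,a}$. Since the point is proper, \eqref{eq:lpv} and \eqref{eq:lpic} give
\[
\sum_ax_{\theta,a}\big(F_{\theta,a}\cdot p^{\theta,a}-c_{\theta,a}\big)\ge\E_{p\sim\gamma^{\theta'}}[U^\theta(p)]\qquad\forall\theta,\theta'.
\]
For $\theta'=\theta$, this shows that each $a$ maximizes the agent's utility under $p^{\theta,a}$. So the left side equals $u_\theta$, and the other inequalities are DSIC. Tie-breaking can only raise the value above $\Val(y)$.

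(c) For $(\theta,a)\in J$, give all types one contract under which $a$ is a maximizer for $\theta$. Recording $a$ for $\theta$, and any maximizer for each other type, gives a point of $Q$ with $x_{\theta,a}=1$. Averaging these points yields a point $\bar y$ with all $x_i>0$. Since $\Val\le1$ on $Q$, a maximizer $y^*$ exists, and $\Val(y^*)\ge\SUP$ by (a). For every $\tau\in(0,1)$, the point $(1-\tau)y^*+\tau\bar y$ is proper. Applying (b) and letting $\tau\to0$ gives $\SUP\ge\Val(y^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
\textbf{Construction.}
The types $0,1,\dots,d+1$ are equally likely. There are an outcome $\omega_{\rm r}$ of reward $7/8$, an outcome $\omega_0$ of reward $0$, and outcomes $s_1,\dots,s_{d+1}$ and $e_2,\dots,e_{d+2}$ of reward $1$. Type $j$ has the following actions.
\begin{itemize}
\item \emph{Rest}, if $j\le d$. It produces $\omega_{\rm r}$ at no cost, with welfare $7/8$.
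\item \emph{Shirk}, if $j\ge1$. It produces $s_j,e_{j+1},\omega_0$ with probabilities $\frac12,\frac14,\frac14$ at no cost, with welfare $3/4$.
\item \emph{Work}, if $j\ge2$. It produces $s_j,e_j$ with probability $\frac12$ each at cost $1/12$, with welfare $11/12$.
\end{itemize}
Fix a menu. Let $x_j$ and $y_j$ be the probabilities that type $j$ works and shirks, so that $x_1=0$. Type $j$ prefers working to shirking only if $p_{e_j}\ge1/6$. Under such a contract, type $j-1$ earns at least $1/24$ by shirking. Hence DSIC gives $u_j\ge x_{j+1}/24$ for $1\le j\le d$. By \eqref{eq:value}, the value of the menu is $7/8-\Phi/(d+2)$, where
\[
\Phi=\frac{1-x_{d+1}}8+\sum_{j=1}^d\Big(u_j-\frac{x_{j+1}}{24}\Big)+\sum_{j=1}^d\frac{y_j}8+u_0+u_{d+1}.
\]
Every term of $\Phi$ is non-negative.

\medskip\noindent\textbf{Lower bound on the loss.}
Suppose that all payments are at most $B$, where $B\ge1$. By DSIC for type $0$, the expected payment on $\omega_{\rm r}$ is at most $u_0$ in every lottery. Thus, for $1\le j\le d$,
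\[
x_{j+1}/24\le u_j\le B(x_j+y_j)+u_0\le B(x_j+9\Phi).
\]
Starting from $x_1=0$, induction gives $x_{d+1}=O(B^d\Phi)$. Since also $x_{d+1}\ge1-8\Phi$, we get $\Phi=\Omega(B^{-d})$.

\medskip\noindent\textbf{Upper bound on the loss.}
Let $\pi_j=(12B)^{-(d+1-j)}$. Type $0$ gets the zero contract, and type $d+1$ gets the contract that pays $1/6$ on $e_{d+1}$. For $1\le j\le d$, with probability $\pi_j$ type $j$ gets the contract that pays $B$ on $s_j$ and, if $j\ge2$, also $1/6$ on $e_j$. Otherwise, it gets the zero contract.

Under its non-zero contract, type $1$ shirks and every type $j\ge2$ works. Under the zero contract, types rest. So $u_0=u_{d+1}=0$, and $u_j=\pi_jB/2=\pi_{j+1}/24$ for $1\le j\le d$. The only misreport that gives positive utility is that of such a type $j$ reporting $j+1$, and it gives exactly $\pi_{j+1}/24$. The menu is therefore DSIC, and $\Phi=\pi_1/8=(12B)^{-d}/8$.

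Thus $\SUP=7/8$ and $\SUP-\OPT(B)=\Theta(B^{-d})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:support}]
Process the types one at a time. For type $\theta$, keep the contracts in $\gamma^\theta$ and treat their probabilities as variables. Maximize the principal's utility from $\theta$, subject to three requirements: the probabilities sum to one, the utility of $\theta$ from this lottery does not decrease, and the utility of each other type from it does not increase.

The current lottery is feasible, and every feasible lottery preserves DSIC. Apart from non-negativity, there are $\ell+1$ linear constraints. So an optimal vertex has at most $\ell+1$ positive coordinates, and it can be found in polynomial time.
\end{proof}

\end{document}
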